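# A short proof, and a correction, of the forward–backward representation of the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almada Monter and Budhiraja represented the KPZ equation through a quadratic backward equation driven by two noises that run in opposite time directions. We give a short proof of their existence, tightness and convergence results, under the same hypotheses, using only ordinary Itô calculus. The uniqueness assertion in their Theorem 1 is false as stated: for every admissible initial condition we construct a continuum of square-integrable solutions. We replace it by a necessary and sufficient condition that selects the KPZ solution.

## 1. Setting and results

### 1.1 The equation

Let $B$ be a cylindrical Brownian motion on $L^2(\mathbb R)$, $W$ a standard real Brownian motion, and $h_0$ a random element of $C(\mathbb R)$. These three are independent. As in [AB], assume that for each $p>0$ there is $K_p<\infty$ with

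$$
\mathbf E\,e^{p|h_0(a)|}\le K_p\,e^{K_p|a|},\qquad a\in\mathbb R. \tag{H}
$$

Let $\zeta\in C_c^\infty(\mathbb R)$ be even and nonnegative, with integral $1$. Fix $k\in\mathbb N$, $S>0$ and $x\in\mathbb R$. Put $\zeta_a(b)=k\zeta(k(a-b))$ and $c=\|\zeta_a\|^2=k\|\zeta\|^2$. For $0\le t\le S$ define

$$
X_t=x+W_S-W_t,\qquad Z_t=\int_0^t\langle\zeta_{X_r},dB_r\rangle,\qquad A_t=Z_t+\tfrac12ct,
$$

$$
\mathcal F_t=\mathcal F^W_{t,S}\vee\mathcal F^B_t\vee\sigma(h_0).
$$

Here $\mathcal F^W_{t,S}$ is generated by the increments of $W$ on $[t,S]$, and $\mathcal F^B_t$ by $B$ on $[0,t]$. All $\sigma$-fields contain the null sets. The equation of [AB] is

$$
y_t=h_0(X_0)-\frac12\int_0^t(z_r^2-c)\,dr+Z_t-\int_0^t z_r\downarrow dW_r,\qquad 0\le t\le S, \tag{1}
$$

where $\downarrow dW$ denotes the backward Itô integral.

A *solution* is a pair $(y,z)$ of measurable processes satisfying (1), such that $y$ is continuous, $\int_0^S z_r^2\,dr<\infty$ a.s., and $(y_t,z_t)$ is $\mathcal F_t$-measurable for every $t$. Solutions that agree $dt\otimes d\mathbf P$-a.e. are identified. A solution is *square-integrable* if

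$$
\mathbf E\sup_t y_t^2+\mathbf E\int_0^S z_r^2\,dr<\infty .
$$

This is the class $\mathscr H_S^\infty\times\mathscr H_S^2$ of [AB].

### 1.2 The KPZ solution

Let $G_t(a)=(2\pi t)^{-1/2}e^{-a^2/2t}$. Bertini and Giacomin [BG], building on [BC], construct the solution $h^k$ of the mollified equation

$$
dh^k=\tfrac12\big(\partial_a^2h^k-(\partial_ah^k)^2+c\big)\,dt+dB_t(\zeta_a),\qquad h^k(0,\cdot)=h_0 .
$$

We use two facts from their construction. Both hold under (H) for every $T>0$.

**(K1)** The field $h^k$ is continuous and adapted to $\mathcal F_t^B\vee\sigma(h_0)$. The field $\psi=e^{-h^k}$ satisfies $\mathbf E\psi(t,a)^2\le Ke^{K|a|}$ on $[0,T]\times\mathbb R$ for some $K$. For each $(t,a)$ with $t>0$, almost surely,

$$
\psi(t,a)=\int G_t(a-b)e^{-h_0(b)}db-\int_0^t\Big\langle\int G_{t-r}(a-b)\psi(r,b)\,\zeta_b\,db,\ dB_r\Big\rangle. \tag{2}
$$

**(K2)** As $k\to\infty$, $h^k$ converges in law in $C([0,T];C(\mathbb R))$ to a field $h$.

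The law of $h$ is, by definition, the Bertini–Cancrini–Giacomin (BCG) solution of the KPZ equation. These two facts specify the object to be represented, and they are inputs to [AB] as well. We need them only for Theorem 2.

### 1.3 Results

**Theorem 1 (existence and uniqueness).**

(a) Equation (1) has a square-integrable solution $(y^*,z^*)$ with

$$
y_t^*=-\log\mathbf E\big[e^{-h_0(X_0)-A_t}\,\big|\,\mathcal F_t\big]. \tag{3}
$$

Moreover, $\mathbf E\sup_t e^{p|y_t^*|}<\infty$ for every $p>0$.

(b) Every solution $(y,z)$ satisfies $y\le y^*$, and the following are equivalent:

- (i) $(y,z)=(y^*,z^*)$;
- (ii) $\mathbf E\,e^{-y_S}=\mathbf E\,e^{-h_0(X_0)}$;
- (iii) $\mathbf E\sup_t e^{-py_t}<\infty$ for some $p>1$.

Write $y_S^k(t,x)$ for $y_t^*$ when the parameters matter.

**Theorem 2 (representation of KPZ).** For each $k,S,x$, almost surely,

$$
y_S^k(t,x)=h^k(t,\,x+W_S-W_t),\qquad 0\le t\le S. \tag{4}
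$$

Take the jointly continuous version given by the right side. Then $(y_S^k)_k$ converges in law, and so is tight, in $C([0,S];C(\mathbb R))$. For every $T>0$, the field $\hat h^k(S,x)=y_S^k(S,x)$ is a random element of $C([0,T];C(\mathbb R))$, and it converges in law to the BCG solution.

**Theorem 3 (square integrability does not give uniqueness).** For every $h_0$ satisfying (H), every $k,S,x$, and every real $m\ge\mathbf E\,e^{-h_0(X_0)}$, equation (1) has a square-integrable solution with $\mathbf E\,e^{-y_S}=m$. Moreover, one can choose a square-integrable solution for each $k$ so that $y_S\to-\infty$ in probability as $k\to\infty$.

### 1.4 Previous work and what is new

Theorem 1 of [AB] asserts that (1) has a unique square-integrable solution. Theorem 3 of [AB] asserts the tightness and convergence above for the solution constructed there, which is (3). All references to the text of [AB] are to the arXiv version of July 2012.

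**We prove all of these assertions except uniqueness in the whole square-integrable class, which we disprove.** Theorem 1(b) is its replacement. Condition (iii) with $p=2$ is the bound that [AB] imposes on $e^{-y}$ in its auxiliary linear equation but omits from its main theorem.

The only earlier proof I know is that of [AB]. The later theory of quadratic backward doubly stochastic equations [HWX, GHW] assumes bounded terminal data and finite-dimensional noise, so it does not cover (1).

The proof in [AB] solves a linear equation with two noises and then takes logarithms. We first remove the additive noise from (1), so that only one time direction remains. The steps compare as follows.

| Step | In [AB] | Here |
|---|---|---|
| Verifying the equation | Auxiliary linear equation, conversion between forward and backward integrals, two-sided Itô formula | A shift and the ordinary Itô formula |
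| Integrability of $z$ | Higher martingale moments and negative moments | Expectation of the stopped equation |
| Adaptedness of $z$ | Truncation and a double limit | $\int z\,dr$ is a covariation |
| Uniqueness | Truncation, Tanaka's formula, local times (invalid, see §5) | The supermartingale inequality |
| Identification with $h^k$ | Brownian bridges and the Feynman–Kac formula of [BC] | One Gronwall estimate |

Several ingredients are known:

- The enlarged filtration comes from Pardoux and Peng [PP].
- The shift is the additive case of the Doss–Sussmann transformation, used for doubly stochastic equations in [BM].
- The exponential transformation is standard for quadratic backward equations [K, BLS], and the martingale $M$ below already appears in [AB].
- Identity (4) appears in [AB], where it is deduced from [BC]. We prove it directly.
- For ordinary quadratic backward equations, non-uniqueness caused by strict local martingales is known [AIP, FMW, X]. An expectation criterion analogous to (ii) appears in [FMW].

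What is new is the short proof in §§2–4, the corrected uniqueness statement for (1), and the counterexample. The known counterexamples do not apply directly, because a solution of (1) must be $\mathcal F_t$-measurable and $(\mathcal F_t)$ is not a filtration.

## 2. Removing the noise

Introduce a decreasing and an increasing family of $\sigma$-fields,

$$
\mathcal G_t=\mathcal F^W_{t,S}\vee\mathcal F_S^B\vee\sigma(h_0),\qquad
\mathcal H_t=\mathcal F^W_{0,S}\vee\mathcal F_t^B\vee\sigma(h_0).
$$

Write $\mathbf E_t=\mathbf E[\,\cdot\mid\mathcal G_t]$. This operation integrates out $W|_{[0,t]}$. Note that $A_t$ is $\mathcal H_t$-measurable and $A_S-A_t$ is $\mathcal G_t$-measurable. Put

$$
\xi=h_0(X_0)+A_S .
$$

We use three standard facts.

**(F1)** $Z$ is a continuous $(\mathcal H_t)$-martingale with bracket $ct$. By Lévy's theorem it is a Brownian motion of variance $c$, independent of $\mathcal H_0$. Together with (H), this shows that $\sup_t|A_t|$ and $|\xi|$ have all exponential moments, and that $\mathbf Ee^{-\xi}=\mathbf Ee^{-h_0(X_0)}$.

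**(F2)** If $\eta$ is integrable and $\mathcal H_t$-measurable, then $\mathbf E_t\eta=\mathbf E[\eta\mid\mathcal F_t]$. Indeed, $\mathcal G_t$ is generated by $\mathcal F_t\subset\mathcal H_t$ and the increments of $B$ after $t$, and these increments are independent of $\mathcal H_t$. In particular, $\mathcal G_t\cap\mathcal H_t=\mathcal F_t$.

**(F3)** Let time run from $S$ down to $0$. Then $(\mathcal G_t)$ is the filtration of the Brownian motion $X$, enlarged at its starting time by the independent $\sigma$-field $\mathcal G_S$. The integral $\int_t^S J_r\downarrow dW_r$ is the ordinary Itô integral against $X$. By martingale representation, every local martingale has a continuous version of the form $N_t=N_S+\int_t^S J_r\downarrow dW_r$.

*From now on, martingales and stopping times refer to $(\mathcal G_t)$, with time running from $S$ down to $0$.*

Set $Y_t=y_t+A_S-A_t$. Then (1) is equivalent to

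$$
Y_0=\xi,\qquad Y_t=Y_S+\int_t^S z_r\downarrow dW_r+\frac12\int_t^S z_r^2\,dr. \tag{5}
$$

In words, $e^{-Y}$ is $e^{-Y_S}$ times a stochastic exponential, and it ends at $e^{-\xi}$.

In (5), $Y$ determines $z$ through the covariation

$$
\int_0^t z_r\,dr=-\lim\sum_i\,(Y_{t_{i+1}}-Y_{t_i})(W_{t_{i+1}}-W_{t_i}). \tag{6}
$$

The limit is in probability, along partitions of $[0,t]$ with mesh tending to $0$.

## 3. Proof of Theorem 1

Let $M_t=\mathbf E_te^{-\xi}$. By Jensen's inequality and continuity, almost surely $M_t\ge e^{-\mathbf E_t\xi}>0$ for all $t$. Theorem 1 needs the next lemma only for $N=M$. The general case has the same proof and is used in §5.

**Lemma 4.** Let $N\ge M$ be a continuous local martingale with $N_0=e^{-\xi}$ and $\mathbf EN_S<\infty$. Suppose that

$$
y_t:=-\log\big(N_te^{A_S-A_t}\big)
$$

is $\mathcal H_t$-measurable for each $t$. Then there is $z$ such that $(y,z)$ is a square-integrable solution of (1).

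*Proof. The equation.* Here $Y=-\log N$. Represent $N$ as in (F3) and put $z=-J/N$. Itô's formula gives (5).

*Integrability.* Since $N\ge M$, and by the maximal inequality for positive supermartingales,

$$
Y_t\le\mathbf E_t\xi,\qquad \mathbf P\Big(\sup_t(-Y_t)\ge\ell\Big)\le e^{-\ell}\,\mathbf EN_S .
$$

With Doob's inequality this gives $\sup_t|Y_t|\in L^2$, and hence $\sup_t|y_t|\in L^2$.

Let $\tau_n$ be the first time that $\int_t^S z_r^2\,dr$ reaches $n$, with $\tau_n=0$ if it never does. Taking expectations in (5) at $\tau_n$ gives

$$
\tfrac12\,\mathbf E\int_{\tau_n}^S z_r^2\,dr=\mathbf E(Y_{\tau_n}-Y_S)\le2\,\mathbf E\sup_t|Y_t| .
$$

Letting $n\to\infty$ gives $\mathbf E\int_0^S z_r^2\,dr<\infty$.

*Adaptedness.* Both $y_t$ and $z_t$ are $\mathcal G_t$-measurable, and $y_t$ is $\mathcal H_t$-measurable by assumption. The increments of $Y$ are those of $y-A$, so (6) shows that $\int_0^t z_r\,dr$ is $\mathcal H_t$-measurable for every $t$. Taking left derivatives, we see that $z_t$ is $\mathcal H_t$-measurable for all $t$ outside a deterministic Borel null set. Put $z_t=0$ on that set. By (F2), $(y_t,z_t)$ is then $\mathcal F_t$-measurable for every $t$. ∎

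**Proof of (a).** By (F2),

$$
M_te^{A_S-A_t}=\mathbf E_t\,e^{-h_0(X_0)-A_t}=\mathbf E\big[e^{-h_0(X_0)-A_t}\,\big|\,\mathcal F_t\big].
$$

So Lemma 4 applies with $N=M$ and gives the solution (3). The exponential moments follow from $\max(M_t,1/M_t)\le\mathbf E_te^{|\xi|}$, Doob's inequality and (F1).

**Proof of (b).** Let $(y,z)$ be any solution. A stochastic exponential is a supermartingale, so (5) gives

$$
e^{-Y_t}\ge\mathbf E_te^{-Y_0}=M_t,\qquad \mathbf Ee^{-Y_t}\le\mathbf Ee^{-Y_S}=\mathbf Ee^{-y_S}. \tag{7}
$$

The first inequality says that $y\le y^*$.

Under (ii), the second inequality and (F1) give $\mathbf Ee^{-Y_t}\le\mathbf EM_t$. Hence $e^{-Y}=M$.

Under (iii), Hölder's inequality and (F1) give $\mathbf E\sup_te^{-Y_t}<\infty$. The local martingale $e^{-Y}$ is then a martingale ending at $e^{-\xi}$, so again $e^{-Y}=M$.

In both cases $y=y^*$, and $z=z^*$ by (6). Conversely, $y^*$ satisfies (iii) by part (a), and it satisfies (ii) because $\mathbf EM_S=\mathbf Ee^{-\xi}$. ∎

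## 4. Proof of Theorem 2

We show that $u_t=e^{-y_t^*}$ and $\phi_t=\psi(t,X_t)$ both solve the linear equation

$$
f_t=\mathbf E_te^{-h_0(X_0)}-\int_0^t\big\langle\mathbf E_t[f_r\zeta_{X_r}],\,dB_r\big\rangle. \tag{8}
$$

Since $W$ is independent of $(B,h_0)$, an integral against $B$ may be computed with the path of $W$ frozen. In particular, we may substitute $a=X_t$ in (2). Also, $\mathbf E_t$ is integration over $W|_{[0,t]}$. By the stochastic Fubini theorem, it therefore commutes with $dB$-integrals of square-integrable $(\mathcal H_r)$-adapted integrands.

*The process $\phi$.* For $r<t$, the conditional density of $X_r$ given $\mathcal G_t$ is $G_{t-r}(X_t-\cdot)$, and $\psi(r,\cdot)$ is $\mathcal G_t$-measurable. So (2) at $a=X_t$ is exactly (8) for $\phi$.

*The process $u$.* We have $u_t=\mathbf E_t\eta_t$, where $\eta_t=e^{-h_0(X_0)-A_t}$. The ordinary Itô formula for $Z$ gives

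$$
\eta_t=e^{-h_0(X_0)}-\int_0^t\langle\eta_r\zeta_{X_r},dB_r\rangle .
$$

Apply $\mathbf E_t$. For $r\le t$ we have $\mathcal G_t\subset\mathcal G_r$, and $X_r$ is $\mathcal G_r$-measurable. Hence $\mathbf E_t[\eta_r\zeta_{X_r}]=\mathbf E_t[u_r\zeta_{X_r}]$, which gives (8) for $u$.

Now subtract the two equations. The Itô isometry and Jensen's inequality yield

$$
\mathbf E(u_t-\phi_t)^2\le c\int_0^t\mathbf E(u_r-\phi_r)^2\,dr .
$$

The left side is bounded on $[0,S]$, by Theorem 1(a) and the bound $\mathbf E\phi_t^2\le K\,\mathbf Ee^{K|X_t|}$ from (K1). Gronwall's lemma and path continuity give $u=\phi$, which is (4).

At $t=S$, (4) says that $\hat h^k=h^k$. So $\hat h^k$ is continuous, and it converges in law to the BCG solution by (K2).

Finally, by independence, $(h^k,W)$ converges in law to $(h,W)$, with $h$ independent of $W$. The map

$$
(f,w)\longmapsto\big((t,x)\mapsto f(t,x+w_S-w_t)\big)
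$$

is continuous for locally uniform convergence. Hence $y_S^k$ converges in law in the Polish space $C([0,S];C(\mathbb R))$, and so it is tight. ∎

This completes the proof of the representation. The last section shows that the uniqueness statement had to be changed.

## 5. Proof of Theorem 3

The idea is to add a point mass at $x$ to the initial datum $e^{-h_0}$. Equation (1) does not detect it, because $X_0\ne x$ almost surely. With the noise $B$ switched off and $h_0=0$, the resulting solutions are simply $y_t=-\log\big(1+\lambda G_t(X_t-x)\big)$, for $\lambda\ge0$.

**Step 1: a martingale on $(0,S]$.** For $0<\varepsilon\le1$ put

$$
g_\varepsilon=G_\varepsilon(X_0-x),\qquad L_t^\varepsilon=\mathbf E_t\big[g_\varepsilon e^{-A_S}\big].
$$

For $t>0$ we have $\mathbf E_tg_\varepsilon=G_{t+\varepsilon}(X_t-x)\le G_t(0)$. By (F1), $A_S$ is independent of $W|_{[0,S]}$, and

$$
\mathbf Ee^{-A_S}=1,\qquad \mathbf Ee^{-2A_S}=\mathbf Ee^{A_S}=e^{cS}.
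$$

The Cauchy–Schwarz inequality gives $(L_t^\varepsilon)^2\le\mathbf E_t[g_\varepsilon]\,\mathbf E_t[g_\varepsilon e^{-2A_S}]$. Therefore

$$
\mathbf E(L_t^\varepsilon)^2\le G_t(0)\,G_S(0)\,e^{cS}.
$$

By a diagonal argument, choose a sequence $\varepsilon\to0$ along which $L^\varepsilon_{S/n}$ converges weakly in $L^2$ for every $n$. Since $L_t^\varepsilon=\mathbf E_tL^\varepsilon_{S/n}$ for $t\ge S/n$, the weak limit $L_t$ exists for every $t\in(0,S]$. The process $L$ is a nonnegative martingale on $(0,S]$, and we take its continuous version.

Two properties pass to the limit:

$$
L_te^{A_S-A_t}\ \text{is }\mathcal H_t\text{-measurable},\qquad \mathbf E[L_t\mid X_t]=G_t(X_t-x). \tag{9}
$$

The first holds for $L_t^\varepsilon$ by (F2), because $L_t^\varepsilon e^{A_S-A_t}=\mathbf E_t[g_\varepsilon e^{-A_t}]$. It defines a closed linear subspace of $L^2$, which is therefore weakly closed. The second follows from

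$$
\mathbf E[L_t^\varepsilon\mid X_t]=\mathbf E[g_\varepsilon e^{-A_S}\mid X_t]=G_{t+\varepsilon}(X_t-x).
$$

**Step 2: $L$ vanishes at time $0$.** As a nonnegative martingale, $L_t$ converges almost surely as $t\downarrow0$. Since $X_0\ne x$ a.s., (9) and Jensen's inequality give

$$
\mathbf E[L_t\wedge1]\le\mathbf E\big[G_t(X_t-x)\wedge1\big]\longrightarrow0 .
$$

So $L$ extends continuously to $[0,S]$, with $L_0=0$.

Stop $L$ when it first enters $[n,\infty)$. The stopped process is dominated by $n\vee L_S$, so it is a martingale on all of $[0,S]$. Almost every path of $L$ is bounded, so $L$ is a local martingale on $[0,S]$.

**Step 3: the solutions.** For $\lambda\ge0$, the process $N=M+\lambda L$ satisfies the hypotheses of Lemma 4, by Step 2 and (9). We obtain a square-integrable solution $(y^\lambda,z^\lambda)$ with

$$
e^{-y_S^\lambda}=M_S+\lambda L_S,\qquad \mathbf Ee^{-y_S^\lambda}=\mathbf Ee^{-h_0(X_0)}+\frac{\lambda}{\sqrt{2\pi S}} .
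$$

This proves the first assertion. The processes $y^\lambda$ are continuous, so they are also distinct in the $dt\otimes d\mathbf P$ sense.

**Step 4: divergence.** By Cauchy–Schwarz, $G_{S+\varepsilon}(0)^2\le L_S^\varepsilon\,\mathbf E_S[g_\varepsilon e^{A_S}]$. Hence

$$
\mathbf E[1/L_S^\varepsilon]\le R:=e^{cS}/G_{S+1}(0).
$$

The set $\{\eta\in L^2:\eta\ge0,\ \mathbf E[1/\eta]\le R\}$ is convex, and it is closed by Fatou's lemma. It is therefore weakly closed, so $L_S>0$ almost surely.

For each $k$, choose $\lambda_k$ with $\mathbf P(\lambda_kL_S\ge k)\ge1-1/k$. The corresponding solution satisfies $y_S\le-\log k$ with probability at least $1-1/k$. ∎

**Where the uniqueness argument of [AB] fails.** That argument applies backward Itô and Tanaka formulas to

$$
y_M(t)=-\int_0^t\bar z_r\,\varphi_M(r)\,dr-\int_0^t\bar z_r\downarrow dW_r ,
$$

where $\bar z$ is the difference of the $z$-components of two solutions and $\varphi_M$ is a bounded truncated coefficient. It concludes that $y_M\equiv0$.

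These formulas require $y_M(t)$ to be $\mathcal G_t$-measurable. After truncation, however, $y_M(t)$ may depend on $W|_{[0,t]}$. The same argument with $\bar z\equiv1$ and $\varphi_M\equiv0$ would give $W\equiv0$.

## References

[AB] S. A. Almada Monter and A. Budhiraja, *Infinite dimensional forward-backward stochastic differential equations and the KPZ equation*, arXiv:1207.5568 (July 2012). Journal version: Electron. J. Probab. 19 (2014), no. 40, 1–21.

[AIP] S. Ankirchner, P. Imkeller and A. Popier, *On measure solutions of backward stochastic differential equations*, Stochastic Process. Appl. 119 (2009), 2744–2772.

[BC] L. Bertini and N. Cancrini, *The stochastic heat equation: Feynman–Kac formula and intermittence*, J. Stat. Phys. 78 (1995), 1377–1401.

[BG] L. Bertini and G. Giacomin, *Stochastic Burgers and KPZ equations from particle systems*, Comm. Math. Phys. 183 (1997), 571–607.

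[BLS] P. Briand, J.-P. Lepeltier and J. San Martín, *One-dimensional backward stochastic differential equations whose coefficient is monotonic in y and non-Lipschitz in z*, Bernoulli 13 (2007), 80–91.

[BM] R. Buckdahn and J. Ma, *Stochastic viscosity solutions for nonlinear stochastic partial differential equations. Part I*, Stochastic Process. Appl. 93 (2001), 181–204.

[FMW] C. Frei, M. Mocha and N. Westray, *BSDEs in utility maximization with BMO market price of risk*, arXiv:1107.0183.

[GHW] S. Gao, Y. Hu and J. Wen, *Backward doubly stochastic differential equations with or without reflection under weak conditions*, arXiv:2603.14447.

[HWX] Y. Hu, J. Wen and J. Xiong, *Backward doubly stochastic differential equations and SPDEs with quadratic growth*, arXiv:2205.05289.

[K] M. Kobylanski, *Backward stochastic differential equations and partial differential equations with quadratic growth*, Ann. Probab. 28 (2000), 558–602.

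[PP] É. Pardoux and S. Peng, *Backward doubly stochastic differential equations and systems of quasilinear SPDEs*, Probab. Theory Related Fields 98 (1994), 209–227.

[X] H. Xing, *On backward stochastic differential equations and strict local martingales*, arXiv:1105.2973.
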